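\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\frkh}{\mathfrak h}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Non-regular unit groups of Fr\'echet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Fr\'echet continuous inverse algebras whose unit groups are not regular Lie groups. One of them gives a non-regular Lie group, modelled on a nuclear Fr\'echet space, whose exponential map is a global biholomorphism. Another is a dense inverse-closed $*$-subalgebra of a $C^*$-algebra.
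\end{abstract}

\section{Introduction}

Lie groups modelled on locally convex spaces arise as groups of diffeomorphisms, of gauge transformations and of invertible operators. Beyond Banach spaces there is no general existence theorem for ordinary differential equations, so the passage from a Lie algebra to its group needs an extra hypothesis. Milnor \cite{Milnor} called a Lie group regular if every smooth curve in its Lie algebra can be integrated to a curve in the group, with smooth dependence on the data. Whether completeness of the model space forces regularity became a basic problem of the subject \cite{Glockner06,Neeb,GNbook}. The natural test case is the unit group of a continuous inverse algebra \cite{Waelbroeck}, the locally convex substitute for a matrix group. If the algebra is complete, this group is analytic, and its local multiplication is given by the Baker--Campbell--Hausdorff (BCH) series \cite{Glockner02}. Its regularity concerns only the linear equation $\eta'=\eta\xi$.

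The regularity of BCH groups was studied by Robart \cite{Robart}, and regularity of the unit groups of all sequentially complete continuous inverse algebras was anticipated in \cite{Glockner06,Neeb}. The theorem later proved by Gl\"ockner and Neeb \cite{GN12} needs an additional estimate on $n$-fold products; see also \cite{Hanusch}. This estimate holds in locally multiplicatively convex algebras, hence in all commutative continuous inverse algebras \cite{Turpin}. However, \.Zelazko \cite{Zelazko} showed that a noncommutative Fr\'echet algebra with open unit group need not be locally multiplicatively convex. Recently, Han and Saluta \cite{HS} solved Milnor's problem in the negative. They found a non-regular BCH group modelled on $\C^{(\mathbb N)}$, and also a Lie group with complete model space and no exponential function. The space $\C^{(\mathbb N)}$ is not metrizable. To our knowledge, it has remained open whether the unit group of a \emph{Fr\'echet} continuous inverse algebra must be regular, and more generally whether a locally exponential Fr\'echet--Lie group must be regular.

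In this paper, we answer both questions negatively. We construct a nuclear Fr\'echet algebra $A$ such that $G=1+A$ is a BCH group, $\exp:A\to G$ is biholomorphic, and the BCH series converges everywhere. Yet for one entire curve $\gamma$ in $A$, the equation $\eta'=\eta\gamma$ has no solution in $G$ on any interval. The defect lies in the Lie algebra: no regular Lie group has Lie algebra $A$. We then show that regularity also fails among the dense inverse-closed Fr\'echet subalgebras of $C^*$-algebras, which serve as algebras of smooth functions in noncommutative geometry \cite{Connes}. Both examples rest on a count of dimensions. Continuity of multiplication and inversion restricts the size of binary products and of powers. A bounded number of rounds of these operations produces only a space of subexponential growth, whereas iterated integrals span a space of exponential growth.

Section 2 fixes the terminology on regular Lie groups and continuous inverse algebras. In Section 3, we define the depth of a noncommutative polynomial and show that the Taylor coefficients of a universal adjoint equation have unbounded depth (Proposition \ref{pro:depth}). In Section 4, we construct the algebra $A$ and the group $G$ (Theorem \ref{thm:A}). In Section 5, we prove that $G$ is not regular (Theorem \ref{thm:main}). In Section 6, we first exhibit an integrable derivation of $A$ with a non-integrable inner perturbation, and then give the example inside a $C^*$-algebra (Theorem \ref{thm:cstar}).

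\section{Preliminaries}

$\bullet$ {\bf Regular Lie groups and BCH groups}

Lie groups are modelled on Hausdorff locally convex spaces, as in \cite{Milnor,Neeb}. Let $H$ be a Lie group with Lie algebra $\frkh$. The left logarithmic derivative of a smooth curve $h$ in $H$ is the curve $\delta h(t)=h(t)^{-1}\cdot h'(t)$ in $\frkh$.

\begin{defi}
An {\bf evolution} of a smooth curve $\xi:[0,1]\to\frkh$ is a smooth curve $h:[0,1]\to H$ with $h(0)=e$ and $\delta h=\xi$. The group $H$ is {\bf regular} if every smooth curve $\xi$ has an evolution and the map $C^\infty([0,1],\frkh)\to H$, $\xi\mapsto h(1)$, is smooth.
\end{defi}

The adjoint action is smooth, and its derivative is the bracket \cite{Neeb}. Hence, for any smooth curve $h$ in $H$ and any $v\in\frkh$,
\begin{equation}\label{eq:Ad}
u(t)=\Ad(h(t))^{-1}v\quad\mbox{satisfies}\quad u'=[u,\delta h].
\end{equation}

\begin{defi}
A Lie group is {\bf locally exponential} if it has a smooth exponential map which is a local diffeomorphism at $0$. It is a {\bf BCH group} if, in addition, the group is analytic and the exponential map is an analytic local diffeomorphism at $0$.
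\end{defi}

\noindent$\bullet$ {\bf Continuous inverse algebras}

All algebras are complex and associative. A Fr\'echet algebra is a Fr\'echet space with a continuous associative multiplication; submultiplicative seminorms are not required. We write $A_+=\C1\oplus A$ for the unitization of an algebra $A$.

\begin{defi}
A {\bf continuous inverse algebra} is a unital locally convex algebra with jointly continuous multiplication, whose unit group is open and whose inversion map is continuous.
\end{defi}

By \cite{Glockner02}, the unit group of a Fr\'echet continuous inverse algebra is a complex BCH group. Its Lie algebra is the algebra itself with the commutator bracket, and $\delta\eta=\eta^{-1}\eta'$.

We shall use the following criterion for analyticity. Let $f_r:X\to Y$ be continuous polynomial maps between complex Fr\'echet spaces. Suppose that, for every continuous seminorm $p$ on $Y$, the series $\sum_r p\circ f_r$ converges locally uniformly. Then $\sum_r f_r$ is continuous and holomorphic on complex lines, and is therefore holomorphic \cite{BS}.

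\section{Noncommutative polynomials of bounded depth}

For a vector space $E$, let $T(E)=\bigoplus_{m\geq1}E^{\otimes m}$ be the tensor algebra without unit. Elements of $E^{\otimes m}$ are said to have length $m$. The symmetrized product is
$$
s(u_1,\dots,u_r)=\frac1{r!}\sum_{\pi\in S_r}u_{\pi(1)}\cdots u_{\pi(r)}.
$$

\begin{defi}
Put $F_0(E)=E$. Let $F_{K+1}(E)$ be the span of $F_K(E)$, the products $u_1u_2$, and the symmetrized products $s(u_1,\dots,u_r)$ for $r\geq2$, where all $u_i\in F_K(E)$. The elements of $F_K(E)$ are said to have {\bf depth} at most $K$.
\end{defi}

Since the operations are multilinear, $F_K(E)$ is a graded subspace of $T(E)$ for the grading induced by any grading of $E$. In particular, it is the direct sum of its parts $F_K(E)_m$ of length $m$. For a linear map $E\to V$, the induced homomorphism $T(E)\to T(V)$ sends $F_K(E)$ into $F_K(V)$.

\begin{lem}\label{lem:growth}
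If $V$ is finite-dimensional, then for all $K\geq0$ and $0<q<1$,
$$
h_K(q):=\sum_{m\geq1}\dim F_K(V)_m\,q^m<\infty.
$$
\end{lem}
\begin{proof}
We have $h_0(q)=q\dim V$. Suppose that $h_K(q)<\infty$, and put $d_m=\dim F_K(V)_m$. The binary products contribute at most $h_K(q)^2$ to $h_{K+1}(q)$. The space $F_K(V)$ and the symmetrized products together span a graded quotient of the positive part of the symmetric algebra on $F_K(V)$. Since $-\log(1-q^m)\leq q^m/(1-q)$, we obtain
$$
h_{K+1}(q)\leq h_K(q)^2+\prod_{m\geq1}(1-q^m)^{-d_m}\leq h_K(q)^2+\exp\Big(\frac{h_K(q)}{1-q}\Big)<\infty. \qedhere
$$
\end{proof}

\begin{rmk}{\rm
That symmetric algebras preserve subexponential growth is classical; see \cite{Smith}. The comparison of the span of powers with the whole free algebra goes back to Golod's construction of nil algebras \cite{Golod}. In our setting the powers cannot be set equal to zero, because a nil Fr\'echet algebra is nilpotent by the theorems of Baire and Nagata--Higman. We shall make them small instead.}
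\end{rmk}

From now on, $E$ is the vector space with basis $y_0,y_1,y_2,\dots$, and we write $T=T(E)$ and $F_K=F_K(E)$. Give $y_j$ the {\bf degree} $j+1$. The part $T_n$ of degree $n$ has dimension $2^{n-1}$, and $F_K$ is graded by both degree and length. Consider the formal curve
\begin{equation}\label{eq:gamma}
\gamma(t)=\sum_{j\geq0}\frac{t^j}{j!}\,y_j.
\end{equation}
The equation $u'=[u,\gamma]$ with $u(0)=y_0$ has a unique solution $u(t)=\sum_{n\geq0}t^nc_n$ in $T[[t]]$. Its coefficients $c_n\in T_{n+1}$ are determined by
\begin{equation}\label{eq:cn}
c_0=y_0,\qquad (n+1)\,c_{n+1}=\sum_{j=0}^n\frac1{j!}\,[c_{n-j},y_j].
\end{equation}

The next proof uses iterated integrals along piecewise linear paths, in the manner of Chen \cite{Chen}.

\begin{pro}\label{pro:depth}
For every $K$, there are infinitely many $n$ such that $c_n\notin F_K$.
\end{pro}
\begin{proof}
Suppose that $c_n\in F_K$ for all $n\geq N$, and fix $m\geq\max(N,1)$. Let $c_{n,m}$ be the component of $c_n$ of length $m+1$. It vanishes for $n<m$, since length never exceeds degree. Hence $c_{n,m}\in F_K$ for all $n$. By Picard iteration, we have the identity of formal power series
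\begin{equation}\label{eq:picard}
\sum_{n\geq0}t^nc_{n,m}=\int_{0\leq t_1\leq\dots\leq t_m\leq t}[\cdots[[y_0,\gamma(t_1)],\gamma(t_2)],\dots,\gamma(t_m)]\,dt_1\cdots dt_m.
\end{equation}

Let $V$ be a vector space with basis $a,b,z$. For $g\in L^1([0,1],V)$, put
$$
I_m(g)=\int_{0\leq t_1\leq\dots\leq t_m\leq1}[\cdots[[z,g(t_1)],g(t_2)],\dots,g(t_m)]\,dt_1\cdots dt_m\in V^{\otimes(m+1)}.
$$
First let $g$ be a polynomial with $g(0)=z$. The linear map $E\to V$, $y_j\mapsto g^{(j)}(0)$, sends $y_0$ to $z$ and $\gamma(t)$ to $g(t)$. It turns \eqref{eq:picard} into a polynomial in $t$ with coefficients in $F_K(V)_{m+1}$. Setting $t=1$ gives
\begin{equation}\label{eq:Im}
I_m(g)\in F_K(V)_{m+1}.
\end{equation}
Such polynomials are dense in $L^1([0,1],V)$, the map $I_m$ is continuous, and $F_K(V)_{m+1}$ is closed. Thus \eqref{eq:Im} holds for every $g\in L^1([0,1],V)$.

Now choose $e_1,\dots,e_m\in\{a,b\}$ and $\mu_1,\dots,\mu_m\in\C$, and let $g$ be equal to $\mu_ie_i$ on $[\frac{i-1}m,\frac im)$. Then $I_m(g)$ is a polynomial in $\mu_1,\dots,\mu_m$, and all its coefficients lie in $F_K(V)_{m+1}$. The coefficient of $\mu_1\cdots\mu_m$ is
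$$
m^{-m}[\cdots[[z,e_1],e_2],\dots,e_m].
$$
The only word beginning with $z$ in this bracket is $ze_1\cdots e_m$. Therefore the $2^m$ brackets are linearly independent, and $\dim F_K(V)_{m+1}\geq2^m$ for all large $m$. This contradicts Lemma \ref{lem:growth} for $q=1/2$.
\end{proof}

\section{The algebra $A$ and the group $G$}

In this section, we define norms on $T$ for which powers are small and elements of large depth are large.

\begin{defi}
{\bf Trees} and their {\bf values} in $T$ are defined recursively.
\begin{itemize}
\item[\rm(a)] Each symbol $y_j$ is a tree with a single vertex, called a leaf. Its value is $y_j$.
\item[\rm(b)] If $\tau_1,\tau_2$ are trees, so is $\mathsf P(\tau_1,\tau_2)$. Its value is $\val(\tau_1)\val(\tau_2)$.
\item[\rm(c)] If $\tau_1,\dots,\tau_r$ are trees and $r\geq2$, so is $\mathsf S(\tau_1,\dots,\tau_r)$. Its value is $s(\val(\tau_1),\dots,\val(\tau_r))$.
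\end{itemize}
\end{defi}

For a leaf $\ell$ of a tree $\tau$, let $d(\ell)$ be its distance from the root, and let $\deg\ell$ be the degree of its label. Put $\deg\tau=\sum_\ell\deg\ell$, so that $\val(\tau)\in T_{\deg\tau}$. Let $\nu(\tau)$ be the product of the numbers $r!$ over the vertices of type $\mathsf S$, where $r$ is the number of children of the vertex.

There are only finitely many trees of degree $n$, and their values span $T_n$. If $d(\ell)\leq K$ for all leaves $\ell$, then $\val(\tau)\in F_K$.

By Proposition \ref{pro:depth}, we can choose integers $1\leq n_0<n_1<\cdots$ with $c_{n_K}\notin F_K$. Note that $n_K\geq K+1$. Since $F_K$ is graded, there is a linear form $\lambda_K$ on $T$ such that
\begin{equation}\label{eq:lambda}
\lambda_K(c_{n_K})=1,\qquad \lambda_K(F_K)=0,\qquad \lambda_K(T_n)=0\quad\mbox{for } n\neq n_K+1.
\end{equation}
Put
$$
L_K=4^{n_K^2},\qquad M_K=\max\{\nu(\tau)\,|\lambda_K(\val(\tau))| : \deg\tau=n_K+1\}.
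$$
Define an increasing sequence of real numbers by
\begin{equation}\label{eq:R}
R_0=1,\qquad R_{K+1}=\max\{4R_K\exp(R_K^2),\ L_KM_K\}.
\end{equation}
For $k\geq0$, the {\bf $k$-th weight} of a tree is
$$
w_k(\tau)=\prod_{\ell}R_{k+d(\ell)}^{\,\deg\ell}\ \geq 1,
$$
where $\ell$ runs over the leaves. If the children of the root of $\tau$ carry the trees $\tau_1,\dots,\tau_r$, then
\begin{equation}\label{eq:w}
w_k(\tau)=w_{k+1}(\tau_1)\cdots w_{k+1}(\tau_r).
\end{equation}
For $x\in T$, define
$$
p_k(x)=\inf\Big\{\sum_\tau|a_\tau|\frac{w_k(\tau)}{\nu(\tau)} : x=\sum_\tau a_\tau\val(\tau)\Big\},
$$
where the sums are finite. On $T_n$, this is a quotient of a weighted $\ell^1$-norm on a finite-dimensional space, so it is a norm. If $x=\sum_nx_n$ with $x_n\in T_n$, then $p_k(x)=\sum_np_k(x_n)$.

\begin{lem}\label{lem:norms}
For all $k,K\geq0$ and $x,x'\in T$, the following hold.
\begin{itemize}
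\item[\rm(i)] $p_{k+1}\geq4^np_k$ on $T_n$.
\item[\rm(ii)] $p_k(xx')\leq p_{k+1}(x)\,p_{k+1}(x')$.
\item[\rm(iii)] $p_k(x^r)\leq p_{k+1}(x)^r/r!$ for all $r\geq1$.
\item[\rm(iv)] $|\lambda_K(\val(\tau))|\leq w_0(\tau)/(\nu(\tau)L_K)$ for every tree $\tau$. Consequently, $p_0(c_{n_K})\geq L_K$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from $R_{i+1}\geq4R_i$. It also gives (iii) for $r=1$.

Let $x=\sum a_\tau\val(\tau)$ and $x'=\sum a'_\tau\val(\tau)$. For $r\geq2$, we have
\begin{align*}
xx'&=\sum_{\tau_1,\tau_2}a_{\tau_1}a'_{\tau_2}\val(\mathsf P(\tau_1,\tau_2)),\\
x^r&=\sum_{\tau_1,\dots,\tau_r}a_{\tau_1}\cdots a_{\tau_r}\val(\mathsf S(\tau_1,\dots,\tau_r)).
\end{align*}
Moreover, $\nu(\mathsf P(\tau_1,\tau_2))=\nu(\tau_1)\nu(\tau_2)$ and $\nu(\mathsf S(\tau_1,\dots,\tau_r))=r!\prod_i\nu(\tau_i)$. Applying \eqref{eq:w} and taking infima, we get (ii) and (iii).

For (iv), suppose that $\lambda_K(\val(\tau))\neq0$. By \eqref{eq:lambda}, the tree $\tau$ has degree $n_K+1$ and has a leaf $\ell$ with $d(\ell)\geq K+1$. Hence
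$$
w_0(\tau)\geq R_{K+1}\geq L_KM_K\geq L_K\,\nu(\tau)\,|\lambda_K(\val(\tau))|.
$$
It follows that $|\lambda_K|\leq p_0/L_K$ on $T$. Now evaluate at $c_{n_K}$.
\end{proof}

Let $\widehat T=\prod_{n\geq1}T_n$ be the algebra of formal series, with the product topology. For $x=\sum_nx_n\in\widehat T$, put $p_k(x)=\sum_np_k(x_n)$. Define
$$
A=\{x\in\widehat T : p_k(x)<\infty\mbox{ for all }k\},\qquad G=1+A\subset A_+.
$$
With the norms $p_0\leq p_1\leq\cdots$, the space $A$ is a Fr\'echet space, and the inclusion $A\subset\widehat T$ is continuous.

\begin{thm}\label{thm:A}
The space $A$ is a nuclear Fr\'echet algebra, and $A_+$ is a continuous inverse algebra with unit group $\C^\times\cdot G$. The group $G$ is a contractible complex BCH group with Lie algebra $A$. Its exponential map $\exp:A\to G$ is biholomorphic, and the BCH series converges on all of $A\times A$.
\end{thm}
\begin{proof}
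The components of degree at most $N$ of a product depend only on the components of degree at most $N$ of the factors. By truncating and letting $N\to\infty$, we see that (ii) and (iii) of Lemma \ref{lem:norms} hold for all $x,x'\in A$. Thus $A$ is a Fr\'echet algebra.

The completion of $A$ for $p_k$ is the $\ell^1$-sum of the spaces $(T_n,p_k)$. By Auerbach's lemma and Lemma \ref{lem:norms}(i), the identity map $(T_n,p_{k+1})\to(T_n,p_k)$ has nuclear norm at most $4^{-n}\dim T_n\leq2^{-n}$. These bounds are summable, so the linking maps between the completions are nuclear. Hence $A$ is nuclear.

By Lemma \ref{lem:norms}(iii) and the criterion in Section 2, the series
$$
\sum_{r\geq1}(-x)^r,\qquad\sum_{r\geq1}\frac{x^r}{r!},\qquad\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\,x^r
$$
define holomorphic maps $A\to A$. The first one is $(1+x)^{-1}-1$. So $\alpha+x\in A_+$ is invertible exactly when $\alpha\neq0$, and inversion is continuous. It also follows that $G$ is a complex Lie group with global chart $1+x\mapsto x$. In particular, $G$ is contractible.

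The other two series give holomorphic maps $\exp:A\to G$ and $\log:G\to A$. They are mutually inverse, and $\exp((s+t)x)=\exp(sx)\exp(tx)$, because these identities hold for formal series. Finally, for $x,x'\in A$, the function $\zeta\mapsto\log(\exp(\zeta x)\exp(\zeta x'))$ is entire. Its Taylor series at $0$ can be computed in $\widehat T$, where it is the BCH series of $\zeta x$ and $\zeta x'$. This series therefore converges in $A$ at $\zeta=1$.
\end{proof}

\begin{rmk}{\rm
\.Zelazko's algebra \cite{Zelazko} is also a radical Fr\'echet algebra on which all entire functions operate. His purpose was to make local multiplicative convexity fail, which by itself does not exclude regularity. The additional feature of $A$ is the lower bound in Lemma \ref{lem:norms}(iv).}
\end{rmk}

\section{The non-regularity of the Lie group $G$}

In this section, we show that the formal curve \eqref{eq:gamma} converges in $A$ but cannot be integrated. All intervals are assumed to have positive length.

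\begin{thm}\label{thm:main}
The series \eqref{eq:gamma} defines an entire curve $\gamma:\C\to A$, and the following hold.
\begin{itemize}
\item[\rm(i)] On no interval $J\subset\R$ is there a $C^1$-curve $\eta:J\to A_+^\times$ with $\eta'=\eta\gamma$. In particular, the Fr\'echet--Lie groups $A_+^\times$ and $G$ are not regular.
\item[\rm(ii)] No regular Lie group has a Lie algebra isomorphic to $A$ as a topological Lie algebra.
\item[\rm(iii)] The curves having an evolution in $G$ form a meagre subset of $C^\infty([0,1],A)$.
\end{itemize}
\end{thm}

The proof takes three steps.

$\bullet$ Step 1: We realize $\gamma$ as an orbit of a group of automorphisms. Let $D$ be the continuous derivation of $\widehat T$ with $Dy_j=y_{j+1}$. It raises the degree by one. So $\sigma_t=\sum_{i\geq0}t^iD^i/i!$, for $t\in\C$, is a one-parameter group of automorphisms of $\widehat T$, and $\gamma(t)=\sigma_t(y_0)$.

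\begin{lem}\label{lem:flow}
The derivation $D$ restricts to a continuous derivation of $A$. The automorphisms $\sigma_t$ preserve $A$, and the action $\C\times A\to A$, $(t,x)\mapsto\sigma_t(x)$, is holomorphic.
\end{lem}
\begin{proof}
We claim that, for all $x\in A$ and $k\geq0$,
\begin{equation}\label{eq:D}
\sum_{i\geq0}\frac{R_k^i}{i!}\,p_k(D^ix)\leq p_{k+1}(x).
\end{equation}
Let $\tau$ be a tree. For a family $\mathbf i=(i_\ell)$ of non-negative integers indexed by its leaves, let $\tau_{\mathbf i}$ be the tree obtained by replacing the label $y_j$ of each leaf $\ell$ by $y_{j+i_\ell}$. Then $\nu(\tau_{\mathbf i})=\nu(\tau)$ and $w_k(\tau_{\mathbf i})=w_k(\tau)\prod_\ell R_{k+d(\ell)}^{\,i_\ell}$. The Leibniz rule gives
$$
\frac1{i!}D^i\val(\tau)=\sum_{\sum_\ell i_\ell=i}\ \Big(\prod_\ell\frac1{i_\ell!}\Big)\val(\tau_{\mathbf i}).
$$
Therefore
$$
\sum_{i\geq0}\frac{R_k^i}{i!}\,p_k(D^i\val(\tau))\leq\frac{w_k(\tau)}{\nu(\tau)}\prod_\ell\exp(R_kR_{k+d(\ell)})\leq\frac{w_{k+1}(\tau)}{\nu(\tau)}.
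$$
The last inequality uses $R_k\leq R_{k+d(\ell)}$, $\deg\ell\geq1$ and $R_{m+1}\geq R_m\exp(R_m^2)$. Taking linear combinations and infima proves \eqref{eq:D} on $T$. Summing over homogeneous components proves it on $A$.

In particular, $D$ is continuous on $A$. Moreover, $p_k(t^iD^ix/i!)\leq2^{-i}p_{k+1}(x)$ for $|t|\leq R_k/2$. Since $R_k\to\infty$ and the norms increase with $k$, the criterion in Section 2 applies to the series for $\sigma_t(x)$.
\end{proof}

It follows that $\gamma$ is entire, and that $\gamma(t_0+t)=\sigma_{t_0}(\gamma(t))$.

$\bullet$ Step 2: We prove that the adjoint equation cannot be solved.

\begin{lem}\label{lem:adjoint}
Let $J\subset\R$ be an interval and $t_0\in J$. There is no $C^1$-curve $u:J\to A$ with $u'=[u,\gamma]$ and $u(t_0)=\gamma(t_0)$.
\end{lem}
\begin{proof}
Suppose that $u$ is such a curve. Replacing it by $t\mapsto\sigma_{-t_0}(u(t_0+t))$, we may assume that $t_0=0$ and $u(0)=y_0$. The homogeneous components $u_n:J\to T_n$ of $u$ then satisfy $u_1=y_0$ and
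$$
u_{n+2}'(t)=\sum_{j=0}^{n}\frac{t^j}{j!}\,[u_{n+1-j}(t),y_j],\qquad u_{n+2}(0)=0\qquad(n\geq0).
$$
By induction and \eqref{eq:cn}, we get $u_{n+1}(t)=t^nc_n$ for all $n\geq0$. Choose $t\in J$ with $t\neq0$. By Lemma \ref{lem:norms}(iv),
$$
p_0(u(t))\geq|t|^{n_K}p_0(c_{n_K})\geq|t|^{n_K}4^{n_K^2}
$$
for every $K$. The right-hand side tends to infinity, which contradicts $u(t)\in A$.
\end{proof}

$\bullet$ Step 3: We deduce the three assertions of the theorem.

Suppose that $\eta:J\to A_+^\times$ solves $\eta'=\eta\gamma$, and fix $t_0\in J$. After left multiplication by $\eta(t_0)^{-1}$, we may assume that $\eta(t_0)=1$. Then $u(t)=\eta(t)^{-1}\gamma(t_0)\eta(t)$ is a $C^1$-curve in the ideal $A$, with $u'=[u,\gamma]$ and $u(t_0)=\gamma(t_0)$. This contradicts Lemma \ref{lem:adjoint} and proves (i).

Next, let $H$ be any Lie group with Lie algebra $A$. If $\gamma|_{[0,1]}$ had an evolution $h$ in $H$, then by \eqref{eq:Ad} the curve $u(t)=\Ad(h(t))^{-1}y_0$ would contradict Lemma \ref{lem:adjoint}. This proves (ii).

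Finally, for $\xi\in C^\infty([0,1],A)$, the equation $u'=[u,\xi]$ with $u(0)=y_0$ has a unique solution in $\widehat T$, given degree by degree by Picard iteration. Let $Q_n(\xi)\in T_{n+1}$ be the component of degree $n+1$ of $u(1)$. Then $Q_n$ is a continuous polynomial map of degree at most $n$, and $Q_n(\gamma)=c_n$. If $\xi$ has an evolution $\eta$ in $G$, then $u(1)=\eta(1)^{-1}y_0\eta(1)\in A$. So $\xi$ belongs to one of the closed sets
$$
Z_N=\{\xi : p_0(Q_n(\xi))\leq N\mbox{ for all }n\},\qquad N=1,2,\dots.
$$
Suppose that $Z_N$ has an interior point $\xi_0$. Choose $0<\rho<1$ such that $\xi_0+\zeta(\gamma-\xi_0)\in Z_N$ for all $\zeta\in\C$ with $|\zeta|\leq\rho$. Cauchy's estimates for the polynomial $\zeta\mapsto Q_n(\xi_0+\zeta(\gamma-\xi_0))$ give, at $\zeta=1$,
$$
p_0(c_n)\leq N(n+1)\rho^{-n}\qquad\mbox{for all }n.
$$
This contradicts $p_0(c_{n_K})\geq4^{n_K^2}$. Hence every $Z_N$ is nowhere dense, which gives (iii) and completes the proof of Theorem \ref{thm:main}. \qed

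\begin{rmk}{\rm
The proof of Proposition \ref{pro:depth} uses the linear independence of all Taylor coefficients of $\gamma$. It does not decide whether regularity of a Fr\'echet continuous inverse algebra can already fail along a polynomial curve.}
\end{rmk}

\section{Inner perturbations and subalgebras of $C^*$-algebras}

\subsection{Inner perturbations of a derivation}

Both derivations $D$ and $\ad\,y_0$ of $A$ integrate to smooth one-parameter groups of automorphisms: the first by Lemma \ref{lem:flow}, the second by Theorem \ref{thm:A}. In particular, $G\rtimes_\sigma\R$ is a Lie group modelled on a nuclear Fr\'echet space. Its Lie algebra is $\frkh=A\rtimes\R D$, with $[D,x]=Dx$ for $x\in A$. The classical device of making an equation autonomous by adding time translations now gives the following result; compare \cite[Theorem 1.2]{HS}.

\begin{cor}
The derivation $D+\ad\,y_0$ does not generate a smooth one-parameter group of automorphisms of $A$. No Lie group with Lie algebra $\frkh$ has a smooth one-parameter subgroup with tangent vector $D+y_0$. In particular, the extension $G\rtimes_\sigma\R$ of two BCH groups has no exponential map.
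\end{cor}
\begin{proof}
Suppose that a smooth curve $v:\R\to A$ satisfies
\begin{equation}\label{eq:auto}
v'=-Dv-[y_0,v],\qquad v(0)=y_0.
\end{equation}
Then $u(t)=\sigma_t(v(t))$ satisfies $u(0)=y_0$ and $u'(t)=\sigma_t([v(t),y_0])=[u(t),\gamma(t)]$. This is impossible by Lemma \ref{lem:adjoint}.

If $D+\ad\,y_0$ generated a smooth group $\alpha_t$, then $v(t)=\alpha_{-t}(y_0)$ would solve \eqref{eq:auto}. If $h$ were a smooth one-parameter subgroup with $\delta h=D+y_0$, then $v(t)=\Ad(h(t))^{-1}y_0$ would satisfy $v'=[v,D+y_0]$ by \eqref{eq:Ad}. Since $[\frkh,\frkh]\subset A$, the $\R D$-component of $v$ would be constant, hence zero. So $v$ would again solve \eqref{eq:auto}.
\end{proof}

\subsection{Inverse-closed subalgebras of $C^*$-algebras}

Every element of $A$ has spectrum $\{0\}$. In this subsection, we show that the failure of regularity does not depend on this property.

\begin{thm}\label{thm:cstar}
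There exist a $c_0$-sum $B$ of finite-dimensional $C^*$-algebras and a dense $*$-subalgebra $\cA\subset B$, with a finer Fr\'echet topology, such that the following hold.
\begin{itemize}
\item[\rm(i)] $\cA_+$ is a continuous inverse algebra with continuous involution, and $\cA_+^\times=\cA_+\cap B_+^\times$.
\item[\rm(ii)] There is an entire curve $\xi:\C\to\cA$, skew-adjoint on $\R$, such that the unitary solution $U:\R\to B_+$ of
$$
U'=U\xi,\qquad U(0)=1,
$$
satisfies $U(t)\notin\cA_+$ for every $t\neq0$.
\end{itemize}
In particular, the Fr\'echet--Lie group $\cA_+^\times$ is not regular.
\end{thm}

We keep the trees, the weights $w_k$ and the data $n_K,\lambda_K,L_K$ of Section 4. Give $T$ the involution determined by $y_j^*=-y_j$, and write $T_{\leq d}=T_1\oplus\dots\oplus T_d$.

\begin{lem}\label{lem:rep}
For every $d\geq1$, there is a $*$-representation $\pi$ of $T$ on a finite-dimensional Hilbert space which is injective on $T_{\leq d}$ and satisfies $\|\pi(y_j)\|\leq1$ for all $j$. For such a representation,
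$$
\|\pi(\val(\tau))\|\leq1,\qquad\|\pi(c_n)\|\leq C:=\exp(2e-2)
$$
for all trees $\tau$ and all $n$.
\end{lem}
\begin{proof}
Give $\C1\oplus T_{\leq d}$ the inner product for which the words form an orthonormal basis. Let $l_j$ be left multiplication by $y_j$, followed by truncation to degree at most $d$. Then $\|l_j\|\leq1$. Put $\pi(y_j)=(l_j-l_j^*)/2$. For a word $w$ of length $m$ and degree at most $d$, the vector $\pi(w)1$ equals $2^{-m}w$ plus a combination of shorter words. Hence $\pi$ is injective on $T_{\leq d}$.

The value of a tree is a convex combination of words, which gives the first bound. By \eqref{eq:cn}, we have $\|\pi(c_n)\|\leq b_n$, where $b_0=1$ and $(n+1)b_{n+1}=2\sum_{j=0}^nb_{n-j}/j!$. This recursion is solved by $\sum_nb_nt^n=\exp(2e^t-2)$. Setting $t=1$ gives the second bound.
\end{proof}

For each $K\geq0$, choose $\pi_K$ as in Lemma \ref{lem:rep} with $d=n_K+1$. Let $B_K=\pi_K(T)$, a finite-dimensional $C^*$-algebra. By injectivity, there is a linear form $\Lambda_K$ on $B_K$ with $\Lambda_K\circ\pi_K=\lambda_K$ on $T_{\leq n_K+1}$. Choose $0<\varepsilon_K\leq1$ such that $\varepsilon_K\|\Lambda_K\|\leq1/L_K$. Define a surjective $*$-homomorphism $\rho_K:T\to B_K$ and a linear form $\Phi_K$ on $B_K$ by
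$$
\rho_K(x)=\varepsilon_K^m\,\pi_K(x)\quad(x\in T_m),\qquad\Phi_K=\varepsilon_K^{-(n_K+1)}\Lambda_K.
$$
For $x\in T_m$, it follows from \eqref{eq:lambda} and the choice of $\varepsilon_K$ that
\begin{equation}\label{eq:Phi}
\begin{cases}
\Phi_K(\rho_K(x))=\lambda_K(x)&\mbox{if }m\leq n_K+1,\\[1mm]
|\Phi_K(\rho_K(x))|\leq\|\pi_K(x)\|/L_K&\mbox{if }m>n_K+1.
\end{cases}
\end{equation}
For $z\in B_K$ and $k\geq0$, put
$$
q_{K,k}(z)=\inf\Big\{\sum_\tau|a_\tau|\,w_k(\tau) : z=\sum_\tau a_\tau\,\rho_K(\val(\tau))\Big\},
$$
where the sums are finite. Note that the factor $\nu(\tau)$ is now omitted.

\begin{lem}\label{lem:q}
For all $z,z'\in B_K$, $k\geq0$ and $r\geq1$, the following hold.
\begin{itemize}
\item[\rm(i)] $\|z\|\leq q_{K,k}(z)\leq q_{K,k+1}(z)$ and $q_{K,k}(z^*)=q_{K,k}(z)$.
\item[\rm(ii)] $q_{K,k}(zz')\leq q_{K,k+1}(z)\,q_{K,k+1}(z')$ and $q_{K,k}(z^r)\leq q_{K,k+1}(z)^r$.
\item[\rm(iii)] $q_{K,0}(z)\geq L_K\,|\Phi_K(z)|$.
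\end{itemize}
\end{lem}
\begin{proof}
The inequalities in (i) follow from $\|\rho_K(\val(\tau))\|\leq1\leq w_k(\tau)\leq w_{k+1}(\tau)$. We have $\val(\tau)^*=\pm\val(\tau')$, where $\tau'$ is obtained from $\tau$ by exchanging the two children of every vertex of type $\mathsf P$. Since $\tau'$ has the same weights as $\tau$, the equality in (i) follows.

Part (ii) follows from \eqref{eq:w} and the expansions of products and powers in the proof of Lemma \ref{lem:norms}.

For (iii), it is enough to show that $|\Phi_K(\rho_K(\val(\tau)))|\leq w_0(\tau)/L_K$ for every tree $\tau$. If $\deg\tau\leq n_K+1$, this follows from \eqref{eq:Phi} and Lemma \ref{lem:norms}(iv). Otherwise it follows from \eqref{eq:Phi} and Lemma \ref{lem:rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cstar}]
Let $B$ be the $c_0$-sum of the algebras $B_K$, and put
$$
\cA=\Big\{z=(z_K)_{K\geq0}\in B : q_k(z):=\sum_Kq_{K,k}(z_K)<\infty\mbox{ for all }k\Big\}.
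$$
By Lemma \ref{lem:q}, the norms $q_k$ make $\cA$ a Fr\'echet algebra with continuous involution, and the inclusion $\cA\subset B$ is continuous. The subalgebra $\cA$ is dense in $B$, since it contains all finitely supported sequences.

We first prove (i). An element of $\cA_+\cap B_+^\times$ is a nonzero multiple of some $1+z$ with $z\in\cA$. Write $(1+z)^{-1}=1+z'$ with $z'\in B$, and fix $k$. Whenever $q_{K,k+1}(z_K)\leq1/2$, the Neumann series and Lemma \ref{lem:q}(ii) give
\begin{equation}\label{eq:neumann}
q_{K,k}(z'_K)\leq2\,q_{K,k+1}(z_K).
\end{equation}
This applies to all but finitely many $K$, so $q_k(z')<\infty$. Hence $z'\in\cA$. Thus $\cA_+^\times=\cA_+\cap B_+^\times$, and this set is open in $\cA_+$.

If $q_{k+1}(z)\leq1/2$, then \eqref{eq:neumann} holds for every $K$, and $q_k(z')\leq2q_{k+1}(z)$. So inversion is continuous at $1$. Since multiplication is continuous, inversion is continuous everywhere.

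We now prove (ii). For $j\geq0$, put $a_j=(2^{-K(j+1)}\rho_K(y_j))_{K\geq0}$. These elements are skew-adjoint, and $q_k(a_j)\leq2R_k^{j+1}$. Hence
$$
\xi(t)=\sum_{j\geq0}\frac{t^j}{j!}\,a_j
$$
is an entire curve in $\cA$, skew-adjoint for real $t$. Its $K$-th component is $\xi_K(t)=2^{-K}\rho_K(\gamma(2^{-K}t))$, where $\rho_K$ is applied termwise.

Let $U$ be the unitary solution in $B_+$, and put $v(t)=U(t)^*a_0U(t)\in B$. The $K$-th component of $v$ solves $v_K'=[v_K,\xi_K]$ with $v_K(0)=2^{-K}\rho_K(y_0)$. By \eqref{eq:cn} and uniqueness of solutions in $B_K$,
$$
v_K(t)=2^{-K}\sum_{m\geq0}(2^{-K}t)^m\rho_K(c_m)
$$
whenever $|2^{-K}t|<1$. The series converges by Lemma \ref{lem:rep}.

Fix a real $t\neq0$, and let $K$ be so large that $\theta=2^{-K}t$ satisfies $|\theta|\leq1/2$. Write $n=n_K$. By \eqref{eq:Phi} and \eqref{eq:lambda}, the number $\Phi_K(\rho_K(c_m))$ is $0$ for $m<n$ and is $1$ for $m=n$. For $m>n$, its absolute value is at most $C/L_K$. Therefore
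$$
|\Phi_K(v_K(t))|\geq2^{-K}\big(|\theta|^n-C/L_K\big).
$$
Since $K\leq n-1$, we have $K(n+1)\leq n^2$. Lemma \ref{lem:q}(iii) now gives
$$
q_{K,0}(v_K(t))\geq4^{n^2}2^{-K(n+1)}|t|^n-C\geq2^{n^2}|t|^n-C.
$$
The right-hand side tends to infinity with $K$, so $v(t)\notin\cA$. As $a_0\in\cA$ and $\cA$ is an ideal of the $*$-algebra $\cA_+$, we conclude that $U(t)\notin\cA_+$.

An evolution of $\xi|_{[0,1]}$ in $\cA_+^\times$ would solve the same equation in $B_+$, and so would coincide with $U$. Hence there is no such evolution, and $\cA_+^\times$ is not regular.
\end{proof}

\begin{rmk}{\rm
By Lemma \ref{lem:q}(ii), every entire function operates on $\cA_+$. In particular, $\cA_+$ contains the unitary group $t\mapsto\exp(tz)$ of each constant skew-adjoint $z\in\cA$. It is only the time-ordered exponential that leaves the algebra.}
\end{rmk}

\end{document}
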